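\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Elasticity with imperfect bonding interfaces]{Stress concentration in linear elasticity with imperfect bonding interfaces}
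\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an elastic body with finitely many smooth elastic inclusions, attached to the matrix by interfaces of spring type. To each point where two inclusions come into contact we associate an exponent $\alpha$, determined by the relative curvature, the matrix material, and the stiffness of the interfaces. If $\alpha>1$ at every such point, the stress stays bounded as the gaps close. This holds in all dimensions, for anisotropic materials, and for inclusions of any shape, with no convexity or symmetry. If $\alpha<1$ at a nondegenerate contact of two inclusions at distance $\eps$, the stress has the exact order $\eps^{(\alpha-1)/2}|\log\eps|^m$ for generic boundary data. For isotropic materials we compute $\alpha$ and the critical stiffness in the plane and for balls in $\bR^3$. In these cases $m=0$.
\end{abstract}

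\maketitle

\section{Introduction}

\subsection{Background}
Damage in a composite often starts where two inclusions nearly touch, so one wants to know whether the stress there remains bounded as their distance $\eps$ tends to zero. For perfect bonding and finite moduli it does. This was observed numerically in \cite{BASL}, and proved by Li and Vogelius \cite{LV} for scalar equations and by Li and Nirenberg \cite{LN} for systems, including elasticity. Their theorems allow any finite number of inclusions of general shape. The stress can blow up when the moduli degenerate. Rigid inclusions were studied by Bao, Li, and Li \cite{BLL1,BLL2}. Recently Li and Zhang \cite{LZ} found the sharp rate for two mirror-symmetric cavities of revolution in $\bR^3$.

Coatings and partial debonding are commonly modeled by interfaces across which the traction is continuous and proportional to the jump of the displacement \cite{Hashin}. So far, field concentration for such interfaces has been studied in the scalar model, which describes conduction and antiplane shear. Fukushima, Ji, Kang, and Li \cite{FJKL} proved a uniform gradient bound for two perfectly conducting disks in an axial field, and conjectured that imperfect bonding always keeps the stress finite. Dong, Yang, and Zhu \cite{DYZ1} showed that this is true for small interface resistance and false for large resistance. In \cite{DYZ2} they treated inclusions of finite conductivity and found a logarithmic blow-up at the critical resistance. The limit of small resistance is analyzed in \cite{DLZ}, and \cite{DY} is a survey.

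These works concern two relatively strictly convex inclusions. In dimensions $n\ge3$, their sharp thresholds also require an umbilical gap and a reflection symmetry. Their proofs use the maximum principle. To our knowledge, no estimate uniform in the distance was known for the system of elasticity with imperfect interfaces. We prove a counterpart of the Li--Nirenberg theorem for this system, in arbitrary smooth geometry, under a condition at the contact points. At a nondegenerate contact we show that the condition is sharp and find the exact blow-up rate.

\subsection{Problem setup and notation}\label{sec:setup}
Let $n\ge2$, $d=n-1$, and $x=(x',x_n)\in\bR^d\times\bR$. Let $\Omega\subset\bR^n$ be a bounded smooth domain and let $\Omega'\Subset\Omega$ be open. Smooth means $C^\infty$. The inclusions are finitely many smooth domains $D_i\Subset\Omega'$, $i\ge1$, with disjoint closures, and the matrix is $D_0=\Omega\setminus\bigcup_i\overline{D_i}$. The index $i$ runs over the inclusions, and $j$ runs over all phases including the matrix. We write $u_j=u|_{D_j}$, $e(u)=\frac12(\nabla u+\nabla u^T)$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$.

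Each phase has a constant elasticity tensor $\sC_j$, that is, a symmetric positive definite operator on symmetric matrices. The stress is $\sigma_j(u)=\sC_je(u_j)$. The stiffness of the interface $\partial D_i$ is a smooth field $K_i$ of symmetric positive definite $n\times n$ matrices. Let $N$ be the unit normal pointing out of the matrix. For $\varphi\in H^{1/2}(\partial\Omega;\bR^n)$ we study
\begin{equation}\label{main}
\begin{cases}
\dv\sigma_j(u)=0&\text{in }D_j,\\
\sigma_0(u)N=\sigma_i(u)N=K_i(u_i-u_0)&\text{on }\partial D_i,\\
u_0=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Gradients are always taken inside each phase, and $\|\varphi\|$ denotes the $H^{1/2}$ norm.

We let the configuration depend on a parameter $\eps\to0^+$, which may run through a sequence. We assume that $D_i^\eps=\Phi_i^\eps(D_i^0)$ for diffeomorphisms $\Phi_i^\eps$ tending to the identity in $C^\infty$, and that $K_i^\eps\circ\Phi_i^\eps\to K_i^0$ in $C^\infty$ with $K_i^0$ positive definite. The limiting domains $D_i^0\Subset\Omega'$ are smooth and disjoint, but their boundaries may meet in an arbitrary set. The points of this set are the \emph{contact points}. We usually drop the superscript $\eps$. The square root of the local gap width is measured by
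\[
\rho(x)=\min\Big\{1,\ \min_{i\ne i'}\big(\dist(x,D_i)+\dist(x,D_{i'})\big)^{1/2}\Big\},\qquad x\in D_0 .
\]

Exactly two inclusions, say $D_1^0$ and $D_2^0$, meet at a contact point $z$. In suitable coordinates centered at $z$ they are locally $\{x_n>h_1(x')\}$ and $\{x_n<h_2(x')\}$, with $\nabla h_i(0)=0$ and
\[
h_1(x')-h_2(x')=Q(x')+O(|x'|^3).
\]
Here $Q\ge0$ is a quadratic form, which may be degenerate. Define a tensor $A$ on symmetric $d\times d$ matrices $\xi$, and a symmetric $d\times d$ matrix $\kappa$, by
\begin{equation}\label{Akappa}
\begin{aligned}
A\xi:\xi&=\min_{b\in\bR^n}\sC_0(\xi+b\odot e_n):(\xi+b\odot e_n),\\
\kappa a\cdot a&=\min_{c\in\bR}\bar K(a,c)\cdot(a,c),
\end{aligned}
\end{equation}
where $\xi$ is extended by zero and $\bar K=K_1^0(z)+K_2^0(z)$. Both are positive definite, and $A$ is the plane stress tensor of the matrix. The \emph{reduced system} at $z$ is
\begin{equation}\label{reduced}
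P_0v:=-\dv\big(Q(y)Ae(v)\big)+\kappa v=0\quad\text{in }\{Q>0\}\subset\bR^d .
\end{equation}
We call $\lambda\in\mathbb C$ an \emph{exponent} if \eqref{reduced} has a nonzero $\mathbb C^d$-valued solution that is homogeneous of degree $\lambda$ and constant along $\ker Q$. With $k=\operatorname{rank}Q$, we set
\begin{equation}\label{alpha}
\alpha=\alpha(z)=\inf\{\Re\lambda:\ \lambda\text{ is an exponent and }\Re\lambda>-k/2\},
\end{equation}
and $\alpha=\infty$ if $Q=0$. This number does not depend on the moduli of the inclusions. For fixed $A$ and $Q\ne0$, we have $\alpha>1$ when $\kappa$ is large and $\alpha<1$ when $\kappa$ is small (Remark \ref{rem:kappa}).

\subsection{Main results}
The first theorem makes no assumption on the shapes or on the contact set.

\begin{theorem}\label{thm1}
Let $0<s\le1$, and suppose that $\alpha(z)>s$ at every contact point $z$. Then there are $C,\eps_0>0$ such that, for $0<\eps<\eps_0$ and every $\varphi$, the solution of \eqref{main} satisfies
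\[
\|u\|_{L^\infty(\Omega')}+\sup_{D_0\cap\Omega'}\rho^{1-s}|\nabla u|+\sum_i\|\nabla u\|_{L^\infty(D_i)}\le C\|\varphi\|.
\]
In particular, if $\alpha>1$ at every contact point, then $\|\nabla u\|_{L^\infty(\Omega')}\le C\|\varphi\|$.
\end{theorem}

For the converse we take the usual configuration of two inclusions.
\begin{itemize}
\item[(T)] There are two inclusions, the origin is the only contact point, $Q$ is positive definite, and $D_0^0$ is connected. Moreover $D_1^\eps=D_1^0+\frac\eps2e_n$ and $D_2^\eps=D_2^0-\frac\eps2e_n$, and $K_i$ is translated with $D_i$.
\end{itemize}
Let $m$ be the highest power of the logarithm that occurs in solutions of \eqref{reduced} of the form $|y|^\lambda\sum_l(\log|y|)^l\phi_l(y/|y|)$ with $\Re\lambda=\alpha$.

\begin{theorem}\label{thm2}
Assume \textup{(T)} and $\alpha<1$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that, for all small $\eps$ and every $\varphi$,
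\[
|\nabla u|\le C\|\varphi\|\,\rho^{\alpha-1}(1+|\log\rho|)^m\quad\text{in }D_0\cap\Omega'.
\]
Near the origin, $\rho^2$ is comparable to $\eps+|x'|^2$.
\item[(ii)] There is a proper closed subspace $X\subset H^{1/2}(\partial\Omega;\bR^n)$ with the following property. For each $\varphi\notin X$ there are $c,L>0$ such that, for all small $\eps$,
\[
\|\sigma_0(u)\|_{L^\infty(D_0\cap B_{L\sqrt\eps})}\ge c\,\eps^{\frac{\alpha-1}2}|\log\eps|^m .
\]
If $\alpha<0$, then also $\|u\|_{L^\infty(D_0\cap B_{L\sqrt\eps})}\ge c\,\eps^{\alpha/2}|\log\eps|^m$.
\end{itemize}
\end{theorem}

Now let $n\in\{2,3\}$, and let the matrix be isotropic with Young's modulus $E$ and Poisson's ratio $\nu\in(-1,1/2)$. For $n=2$ we mean plane strain. Let
\begin{equation}\label{isoK}
K_i=\kappa_i^\perp N\otimes N+\kappa_i(\mathrm{Id}-N\otimes N),
\end{equation}
so that $\kappa=\kappa_1+\kappa_2$ involves only the tangential stiffnesses. For $Q\neq0$ let $\mu$ be the largest eigenvalue of $Q$, and put
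\[
E_*=\frac{E}{1-\nu^2},\qquad t=\frac{\kappa_1+\kappa_2}{\mu E_*}.
\]
We say that $t_*$ is the \emph{threshold} if $\alpha>1$ for $t>t_*$ and $\alpha<1$ for $t<t_*$.

\begin{theorem}\label{thm3}
In the isotropic case the following statements hold.
\begin{itemize}
\item[(a)] If $Q$ has rank one, as is always the case for $n=2$ and $Q\ne0$, then $\alpha=\frac12(\sqrt{1+4t}-1)$, $m=0$, and the threshold is $2$.
\item[(b)] If $n=3$ and $Q=\mu|y|^2$, then $m=0$ and, with $T=t+2-2\nu$,
\[
(\alpha+1)^2=\min_{l=0,1,2}\Big\{l^2+\frac{(3-\nu)T-\sqrt{(1+\nu)^2T^2+32(1-\nu)^3l^2}}{2(1-\nu)}\Big\}.
\]
The threshold is
\[
t_{\rm ball}=\max\Big\{2+2|\nu|,\ \tfrac14\Big(1+5\nu+\sqrt{9(1+\nu)^2+64(1-\nu)^2}\Big)\Big\}.
\]
\item[(c)] If $n=3$ and $t>3+\nu^2$, then $\alpha>1$ for every $Q$.
\item[(d)] If $n=3$, $\nu=1/3$, and $Q$ has the eigenvalues $\mu$ and $\eta\mu$, then the threshold is $1+\eta+\sqrt{(1-\eta)^2+4\eta/9}$.
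\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Fix finitely many smooth isotropic bodies whose principal curvatures are at most $1/R$, where a ball of radius $R$ has curvatures $1/R$. Let their interfaces have the form \eqref{isoK} with $\kappa_iR>c_*E_*$, where
\[
c_*=1\quad\text{if }n=2,\qquad c_*=\tfrac12(3+\nu^2)\quad\text{if }n=3 .
\]
Then $\|\nabla u\|_{L^\infty(\Omega')}\le C\|\varphi\|$, with one constant $C$ for all placements of the bodies, with disjoint closures, in a fixed compact subset of $\Omega'$. For $n=3$ one may take $c_*=4/3$ if $\nu=1/3$, and $c_*=t_{\rm ball}/2$ if all the bodies are balls.
\end{corollary}

\begin{remark}
By Theorem \ref{thm2}, applied to two disks or balls of radius $R$, the constants $1$, $4/3$, and $t_{\rm ball}/2$ cannot be lowered. For $\nu\ge(19-\sqrt{265})/16\approx0.17$ we have $t_{\rm ball}=2+2\nu$. The critical tangential stiffness for balls of radius $R$ is then $E/((1-\nu)R)$.

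At $t=0$, the terms $l=0$ and $l=2$ in (b) are the squares of the cavity indices of \cite{LZ}. The second equals $7-\nu-\sqrt{\nu^2-30\nu+33}$, which is less than $1$ when $\nu<-1/6$. For such a matrix and weak bonding, $\alpha$ is negative and the displacement itself blows up. In the scalar problem the maximum principle rules this out.
\end{remark}

\begin{remark}
Two questions are left open. When $\alpha=1$, Theorem \ref{thm1} gives $|\nabla u|\le C_\delta\rho^{-\delta}\|\varphi\|$ for every $\delta>0$, but we do not decide whether a logarithm appears as in \cite{DYZ2}. Also, lower bounds are proved only under (T), and not at degenerate contacts.
\end{remark}

\subsection{Novelty, main difficulties, and organization}
There is no maximum principle, and by Theorem \ref{thm2} there may be no uniform bound on $u$ to start from. The gap can bend, so Korn's inequality degenerates there, and the reflection argument of \cite{DYZ1,DYZ2} is not available. The main new tool is Proposition \ref{prop:local}. It says that the gap and the two inclusions together obey interior estimates of all orders at the scale $\rho$, although the gap is only $\rho^2$ thick. To prove it we differentiate the displacement as a one-form along the interfaces. The commutators then contain only $u$ and $e(u)$, and Korn's inequality in the gap is never needed. Arbitrary shapes are handled by a blow-up argument, in the spirit of \cite{Simon}, at the scale $\rho$. At this scale every smooth gap looks like a nonnegative quadratic polynomial.

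Several ideas come from earlier work. Integrating across the gap and improving the exponent step by step go back to \cite{DLY,DYZ1}, and the subtraction of an affine function follows \cite{DYZ2}. The membrane system without the term $\kappa v$ appears in \cite{LZ}, where unique continuation is also used to find a load that excites the singular mode. Our proof of genericity uses the Runge approximation argument of Lax \cite{Lax}. The weighted estimates follow \cite{Kon,LM}. Symmetrizing the angular problem by rescaling one component, as we do for Theorem \ref{thm3}(d), is a device from the study of the Lam\'e system in cones \cite{KMR2}.

Section \ref{sec:prelim} collects energy estimates. Sections \ref{sec:local} and \ref{sec:reduction} contain the local estimate and the reduction, and Section \ref{sec:model} treats the reduced system. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec:thm1}, \ref{sec:opt}, and \ref{sec:iso}.

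\section{Preliminaries}\label{sec:prelim}

The bilinear form of \eqref{main} is
\[
I(u,v)=\sum_j\int_{D_j}\sC_je(u_j):e(v_j)+\sum_i\int_{\partial D_i}K_i(u_i-u_0)\cdot(v_i-v_0).
\]
For $\eps>0$, let $\cH$ be the space of fields that are $H^1$ in each phase. Under (T) we also allow $\eps=0$. In that case $\cH$ consists of the fields with $u_i\in H^1(D_i)$, $u_0\in H^1(D_0\setminus\overline{B_\delta})$ for all $\delta>0$, and $I(u,u)<\infty$. Let $\cH_0$ be the subspace of fields that vanish on $\partial\Omega$.

\begin{lemma}\label{lem:energy}
For $u\in\cH_0$ and small $\eps$, with $C$ independent of $\eps$,
\[
\|u\|_{L^2(\Omega)}^2+\sum_i\big(\|u_i\|_{H^1(D_i)}^2+\|u_0\|_{L^2(\partial D_i)}^2\big)\le CI(u,u).
\]
\end{lemma}

\begin{proof}
Extend $u$ by zero outside $\Omega$. Almost every line parallel to $e_l$ crosses the interfaces at finitely many points. Between these points, $u\cdot e_l$ has the derivative $e_{ll}(u)$ along the line. Summing derivatives and jumps and integrating over the lines, we get $\|u\|_{L^1(\Omega)}^2\le CI(u,u)$. Korn's inequality $\|u_i\|_{H^1}\le C(\|e(u_i)\|_{L^2}+\|u_i\|_{L^1})$ holds uniformly on $D_i^\eps$. It bounds $u_i$ and its trace, and hence the trace of $u_0$. Finally, integrating along the same lines from the last boundary point gives $\|u_0\|_{L^2(D_0)}\le C(\|u_0\|_{L^2(\partial D_0)}+\|e(u_0)\|_{L^2(D_0)})$.
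\end{proof}

Lifting $\varphi$ to a field supported near $\partial\Omega$, we see that \eqref{main} has a unique weak solution $u\in\cH$, and
\begin{equation}\label{energy}
I(u,u)+\|u\|_{L^2(\Omega)}^2+\sum_i\|u_i\|_{H^1(D_i)}^2\le C\|\varphi\|^2 .
\end{equation}

We use the following classical facts about the traction problem \cite{ADN,Gey}. Suppose that $u_i\in H^1(D_i)$ satisfies $\dv\sigma_i(u)=0$ and has the traction $\tau$ on $\partial D_i$. Then, for $2<p<\infty$ and $0<\theta<1$,
\begin{equation}\label{ADN}
\begin{aligned}
\|u_i\|_{W^{1,p}}&\le C\big(\|\tau\|_{L^{pd/n}(\partial D_i)}+\|u_i\|_{L^2}\big),\\
\|u_i\|_{C^{1,\theta}}&\le C\big(\|\tau\|_{C^\theta(\partial D_i)}+\|u_i\|_{L^2}\big).
\end{aligned}
\end{equation}
These estimates have local and higher-order versions. Applying them on both sides of an interface shows that solutions are smooth up to the interfaces, except at the origin when $\eps=0$. In $\Omega'$, at a fixed distance from the contact set, all derivatives are bounded by local $L^2$ norms, uniformly in $\eps$.

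Let $\cC_r=\cC_r(x_0')=\{|x'-x_0'|<r,\ |x_n|<r\}$. We call $\cC_r$ a \emph{cell} if the phases in $\cC_{3r}$ are $D_1=\{x_n>h_1\}$, $D_2=\{x_n<h_2\}$, and $D_0=\{h_2<x_n<h_1\}$, where
\begin{equation}\label{cell}
h:=h_1-h_2\ge r^2/\Lambda_0,\qquad|\nabla^\ell h_i|\le\Lambda_\ell r^{2-\ell}\quad(\ell\ge0).
\end{equation}
We write $\Gamma_i=\{x_n=h_i\}$ and regard functions on $\Gamma_i$ as functions of $x'$. In statements about cells, constants depend on the $\Lambda_\ell$, on the $\sC_j$, and on bounds for $K_i$, its inverse, and its derivatives. The size $r$ is always small in terms of these data. Under (T), the cylinder $\cC_r(x_0')$ with $r=\frac18(\eps+|x_0'|^2)^{1/2}>0$ small is a cell with uniform constants. We call it a \emph{standard cell}.

\begin{lemma}\label{lem:thin}
In a cell, with the integrals taken in $\cC_{2r}$ on the left and in $\cC_{3r}$ on the right,
\begin{align*}
r^{-2}\int_{D_0}|u|^2&\le C\int_{\Gamma_2}|u_0|^2+Cr^2\int_{D_0}|e(u)|^2,\\
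\int_{\Gamma_i}|u_0|^2&\le Cr^{-2}\int_{D_0}|u|^2+Cr^2\int_{D_0}|e(u)|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $\omega$ be $e_n$ or $e_n+e_l$ with $l\le d$. The gap is fibered by segments parallel to $\omega$ that join $\Gamma_2$ to $\Gamma_1$. They are uniformly transversal to both faces, and their lengths are comparable to $r^2$. Along them, $\omega\cdot u$ has the derivative $e(u)\omega\cdot\omega$. Both inequalities for $\omega\cdot u$ follow by integration, and these vectors $\omega$ span $\bR^n$.
\end{proof}

\begin{lemma}\label{lem:conv}
Assume \textup{(T)} and fix $\varphi$. As $\eps\to0$, the solutions $u^\eps$ converge to $u^0$ in $\Omega'$, smoothly up to the interfaces away from the origin.
\end{lemma}

\begin{proof}
By \eqref{energy} and local regularity, every sequence has a subsequence that converges in this sense, and weakly in $H^1$ near $\partial\Omega$. The limit $u$ belongs to $\cH$ and has the trace $\varphi$. It satisfies $I(u,v)=0$ for all $v\in\cH_0$ that vanish near the origin. By uniqueness, it suffices to show that such fields are dense in $\cH_0$.

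In the inclusions this holds because a point has zero $H^1$ capacity. In the gap, multiply $v_0$ by a cutoff that vanishes for $|x'|<\delta$ and equals $1$ for $|x'|>2\delta$. The only error term that needs attention is $\delta^{-2}\int|v_0|^2$, taken over the part of the gap where $\delta<|x'|<2\delta$. It tends to zero by Lemma \ref{lem:thin}.
\end{proof}

\section{Local estimates}\label{sec:local}

In a cell, for a function $w$ on $D_j$ and a function $f$ on $\Gamma_i$, put
\[
\av{w}^2=\frac1{|D_j\cap\cC_{2r}|}\int_{D_j\cap\cC_{2r}}|w|^2,\qquad
|f|_\ell=\sum_{\ell'\le\ell}r^{\ell'}\sup_{|x'-x_0'|<2r}|\nabla^{\ell'}f| .
\]

\begin{proposition}\label{prop:local}
Let $\cC_r$ be a cell. Suppose that in $\cC_{2r}$ the field $u$ is smooth up to the interfaces, $\dv\sigma_j(u)=0$ for $j=0,1,2$, and
\[
\sigma_0(u)N=K_i(u_i-u_0)+f_i,\qquad\sigma_i(u)N=K_i(u_i-u_0)+g_i\qquad\text{on }\Gamma_i .
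\]
Then for each $\ell\ge0$ there is an integer $\ell'=\ell'(n,\ell)$ such that
\[
\sum_j r^\ell\sup_{D_j\cap\cC_r}|\nabla^\ell u_j|\le C_\ell\Big(\sum_j\av{u_j}+\sum_i\big(|f_i|_{\ell'}+r|g_i|_{\ell'}\big)\Big).
\]
\end{proposition}

\begin{proof}
Rescale by $x=(x_0',0)+rY$ and set $U(Y)=u(x)$. In the cylinder $\cC_2$, the phases become $G_0,G_1,G_2$, and $\Gamma_i$ becomes the graph of a function $H_i$. All derivatives of $H_i$ are $O(r)$, and $H=H_1-H_2$ is comparable to $r$. We take $\ell'$ large and normalize the sum in parentheses to $1$. Below, ``bounded'' means bounded independently of $r$.

\textbf{Step 1:} A coercive form.

A \emph{test field} is a field $V$ that is smooth in each $\overline{G_j}$ and has compact support in $\cC_2$. No matching across $\Gamma_i$ is required. We weight the equation in the gap by $r^{-1}$, and those in the inclusions by a large constant $M$:
\begin{align*}
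\cB(U,V)={}&r^{-1}\int_{G_0}\sC_0e(U_0):e(V_0)+M\sum_i\int_{G_i}\sC_ie(U_i):e(V_i)\\
&+\sum_i\int_{\Gamma_i}K_i(U_0-U_i)\cdot(V_0-MrV_i).
\end{align*}
For every test field,
\begin{equation}\label{weak}
\cB(U,V)=\cF(V):=\sum_i\int_{\Gamma_i}(f_i\cdot V_0-Mr\,g_i\cdot V_i).
\end{equation}
Write $JV=(V,e(V))$ and
\[
\|V\|^2=r^{-1}\int_{G_0}|JV_0|^2+\sum_i\int_{G_i}|JV_i|^2+\sum_i\int_{\Gamma_i}\big(|V_0|^2+|V_i|^2\big).
\]
Since $|\nabla H_i|\le Cr$, Korn's inequality in a half-cylinder gives $\|V_i\|_{H^1(G_i)}\le C\|e(V_i)\|_{L^2(G_i)}$ for test fields. If $Mr\le1$, the integrand on $\Gamma_i$ in $\cB(V,V)$ is at least $\frac12K_iV_0\cdot V_0-2K_iV_i\cdot V_i$. Fix $M$ so large that the negative term is absorbed by the trace inequality in $G_i$, and then let $r\le1/M$. With the first inequality of Lemma \ref{lem:thin} we obtain
\begin{equation}\label{coercive}
\cB(V,V)\ge c\|V\|^2\quad\text{for all test fields }V.
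\end{equation}

Choose $\zeta,\eta\in C_c^\infty(\cC_2)$ with $\zeta=1$ on $\cC_{3/2}$ and $\eta=1$ near $\operatorname{supp}\zeta$. We have
\begin{equation}\label{cacc}
\sC_je(U):e(\eta^2U)=\sC_je(\eta U):e(\eta U)-\sC_j(\nabla\eta\odot U):(\nabla\eta\odot U).
\end{equation}
Taking $V=\eta^2U$ in \eqref{weak} and using \eqref{coercive}, we find that $\|\eta U\|$ is bounded.

\textbf{Step 2:} Derivatives along the interfaces.

For $l\le d$ let $Z_l=\partial_l+b_l\partial_n$, where
\[
b_l=\partial_lH_i\quad\text{in }G_i,\qquad b_l=\partial_lH_2+(Y_n-H_2)\frac{\partial_lH}{H}\quad\text{in }G_0 .
\]
These vector fields are continuous across $\Gamma_i$ and tangent to it. In each phase all derivatives of $b_l$ are bounded. For $\Xi=\zeta Z_l$ define, in each phase,
\[
(\cL_lV)^p=\Xi\cdot\nabla V^p+V^q\,\partial_p\Xi^q,
\]
where $p,q$ label components and $q$ is summed. Direct differentiation gives
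\[
e_{pp'}(\cL_lV)=\Xi\cdot\nabla e_{pp'}(V)+\partial_p\Xi^q\,e_{qp'}(V)+\partial_{p'}\Xi^q\,e_{qp}(V)+V^q\,\partial_p\partial_{p'}\Xi^q .
\]
The skew part of $\nabla V$ does not occur. Thus
\begin{equation}\label{comm}
J(\cL_lV)=\Xi\cdot\nabla(JV)+S_l\,JV,
\end{equation}
where the matrix $S_l$ and all its derivatives are bounded.

Call a bilinear form \emph{admissible} if it can be written as
\[
r^{-1}\int_{G_0}a_0JU_0\cdot JV_0+\sum_i\int_{G_i}a_iJU_i\cdot JV_i+\sum_i\int_{\Gamma_i}c_i(U_0,U_i)\cdot(V_0,V_i),
\]
where the matrices $a_j,c_i$ and all their derivatives are bounded. The form $\cB$ is admissible. If $\cB'$ is admissible, then so is
\[
(U,V)\mapsto\cB'(\cL_lU,V)+\cB'(U,\cL_lV).
\]
This follows from \eqref{comm} by integrating by parts along $\Xi$ in each $G_j$ and on each $\Gamma_i$. There are no boundary terms, since $\Xi$ is tangent to the interfaces and has compact support. In the same way, $V\mapsto\cF(\cL_lV)$ has the same form as $\cF$, with the data differentiated once along $\Gamma_i$.

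Note that $\cL_lV$ is again a test field. For a word $\mathbf l=(l_1,\dots,l_\ell)$ write $\cL_{\mathbf l}=\cL_{l_1}\cdots\cL_{l_\ell}$. Induction on the length of the word, starting from \eqref{weak}, gives
\[
\cB(\cL_{\mathbf l}U,V)=\cF_{\mathbf l}(V)+\sum_{\mathbf l'}\cB_{\mathbf l,\mathbf l'}(\cL_{\mathbf l'}U,V).
\]
Here $\mathbf l'$ runs over shorter words, the forms $\cB_{\mathbf l,\mathbf l'}$ are admissible, and $|\cF_{\mathbf l}(V)|\le C\|V\|$. For a nonempty word, $V=\cL_{\mathbf l}U$ is a test field supported where $\eta=1$. By \eqref{coercive}, Step 1, and induction, all the norms $\|\cL_{\mathbf l}U\|$ are bounded. By \eqref{comm}, all iterated $Z$-derivatives of $U$ and of $e(U)$ then have bounded mean square on $G_j\cap\cC_{3/2}$.

\textbf{Step 3:} The remaining derivatives.

The gradient is recovered from $e(U)$ and the $Z_lU$ by the formulas
\begin{gather*}
\partial_nU^n=e_{nn},\qquad\partial_lU^n=Z_lU^n-b_le_{nn},\\
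\partial_nU^l=2e_{ln}-\partial_lU^n,\qquad\partial_lU^{l'}=Z_lU^{l'}-b_l\partial_nU^{l'}.
\end{gather*}
So all $Z$-derivatives of $\nabla U$ have bounded mean square. Substitute $\partial_l=Z_l-b_l\partial_n$ in the equation. The coefficient of $\partial_n^2U$ is the symbol of the operator at $(-b_1,\dots,-b_d,1)$, which is uniformly invertible. Hence $\nabla^2U$ is a linear combination of the $Z_l\nabla U$, with coefficients whose derivatives are all bounded. The same applies to every partial derivative of $U$, because $\sC_j$ is constant. By induction, every $\nabla^\ell U$ has bounded mean square on $G_j\cap\cC_{3/2}$.

In $G_1$ and $G_2$ the Sobolev embedding completes the proof. In $G_0$ we apply the embedding to $(\nabla^\ell U)(Y',H_2+\tau H)$ on the fixed cylinder $\{|Y'|<3/2,\ 0<\tau<1\}$.
\end{proof}

\section{A dimensional reduction argument}\label{sec:reduction}

In a cell, let $\bar K_i$ be constant symmetric positive definite matrices with $|K_i-\bar K_i|\le\Lambda_0r$. Put $\bar K=\bar K_1+\bar K_2$, and define $A$ and $\kappa$ by \eqref{Akappa}. We call a triple $a=(a_0,a_1,a_2)$ of vectors \emph{balanced} if
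\[
\bar K_1(a_1-a_0)+\bar K_2(a_2-a_0)=0 .
\]
In Section \ref{sec:opt} we shall need a horizontal surface force $f$, with values in $\bR^d\times\{0\}$. By a \emph{solution with load $f$} we mean a field as in Proposition \ref{prop:local} with $f_2=f$ and $f_1=g_1=g_2=0$. Fix an integer $\ell_0$ such that the proposition holds with $\ell'=\ell_0$ for all $\ell\le3$. Set
\[
\Theta=\sum_j\av{u_j-a_j}+r|a|+|f|_{\ell_0},\qquad v=(v',v_n)=u_0|_{\Gamma_2}-a_0 .
\]

\begin{lemma}\label{lem:red}
Let $u$ be a solution with load $f$ in a cell, and let $a$ be balanced. Then
\begin{equation}\label{red1}
r^\ell|\nabla^\ell(u_j-a_j)|\le C\Theta\quad\text{in }D_j\cap\cC_r,\qquad\ell\le3 .
\end{equation}
Moreover, for $|x'-x_0'|<r$,
\begin{equation}\label{red2}
\big|{-\dv(hAe(v'))}+\kappa v'-f\big|+|(\bar Kv)_n|\le C\sum_i\big|u_i|_{\Gamma_i}-a_i\big|+Cr(\Theta+|a|).
\end{equation}
\end{lemma}

Since $\bar K_{nn}>0$, we also have $|v|\le C(|v'|+|(\bar Kv)_n|)$.

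\begin{proof}
Let $b\in\bR^n$ solve $\sC_0(b\odot e_n)e_n=\bar K_1(a_1-a_0)$. The field equal to $u_0-a_0-x_nb$ in $D_0$ and to $u_i-a_i$ in $D_i$ satisfies the hypotheses of Proposition \ref{prop:local} with
\[
g_i=K_i(a_i-a_0-h_ib),\qquad f_i=g_i-\sC_0(b\odot e_n)N+\delta_{i2}f .
\]
We have $N=e_n+O(r)$ on $\Gamma_1$ and $N=-e_n+O(r)$ on $\Gamma_2$, in all the norms $|\cdot|_\ell$. As $a$ is balanced, $|f_i|_{\ell_0}+r|g_i|_{\ell_0}\le Cr|a|+|f|_{\ell_0}$. This proves \eqref{red1}.

Write $\sigma=\sigma_0(u)$, and let $\bar\sigma(x')$ be its mean over the vertical section of the gap. Integrating $\dv\sigma=0$ over this section gives
\begin{equation}\label{balance}
\sum_{l\le d}\partial_l(h\bar\sigma e_l)+\sum_i\sqrt{1+|\nabla h_i|^2}\,(\sigma N)|_{\Gamma_i}=0 .
\end{equation}
For functions of $x'$, write $F\approx G$ if $|F-G|+r|\nabla(F-G)|\le C(\Theta+|a|)$. A prime on a matrix denotes its upper $d\times d$ block. From \eqref{cell}, \eqref{red1}, and the boundary condition on $\Gamma_2$,
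\[
\bar\sigma\approx\sigma|_{\Gamma_2},\qquad(\sigma e_n)|_{\Gamma_2}\approx-(\sigma N)|_{\Gamma_2}\approx0,\qquad e(u_0)'|_{\Gamma_2}\approx e(v').
\]
For a symmetric $n\times n$ matrix $\xi$, the difference $(\sC_0\xi)'-A\xi'$ vanishes when $(\sC_0\xi)e_n=0$, by \eqref{Akappa}. It is therefore a linear function of $(\sC_0\xi)e_n$. Thus $\bar\sigma'\approx Ae(v')$ and $\bar\sigma e_n\approx0$, and the first sum in \eqref{balance} equals
\[
\big(\dv(hAe(v')),0\big)+O\big(r(\Theta+|a|)\big).
\]
Since $u_0|_{\Gamma_1}-u_0|_{\Gamma_2}=O(r\Theta)$ and $a$ is balanced, the second sum equals
\[
f-\bar Kv+\sum_i\bar K_i(u_i|_{\Gamma_i}-a_i)+O\big(r(\Theta+|a|)\big).
\]
The last component of \eqref{balance} now bounds $(\bar Kv)_n$. By \eqref{Akappa}, $(\bar Kv)'-\kappa v'$ is a linear function of $(\bar Kv)_n$. The other components therefore give the rest of \eqref{red2}.
\end{proof}

\section{The reduced system}\label{sec:model}

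Let $k=\operatorname{rank}Q\ge1$ and identify $(\ker Q)^\perp$ with $\bR^k$. Until Lemma \ref{lem:liouville}, all fields have $d$ components and depend only on $y\in\bR^k$. For $\eps\ge0$ put
\[
P_\eps v=-\dv\big((\eps+Q)Ae(v)\big)+\kappa v,\qquad\rho_\eps(y)=(\eps+|y|^2)^{1/2},
\]
\[
\|f\|_{L^2_{s,\eps}}^2=\int_{\bR^k}\rho_\eps^{-2s-k}|f|^2,\qquad\|v\|_{H^2_{s,\eps}}=\sum_{\ell\le2}\|\rho_\eps^\ell\nabla^\ell v\|_{L^2_{s,\eps}}.
\]
For $\eps=0$, derivatives and equations are understood in $\bR^k\setminus\{0\}$.

Let $v$ be a solution of \eqref{reduced} that is homogeneous of degree $\lambda$. Put $\gamma=\Re\lambda+k/2$ and $\tilde v=|y|^{-\gamma}v$. Multiply the equation by $|y|^{-2\gamma}\bar v$ and integrate over an annulus. The boundary terms cancel by homogeneity, and taking real parts gives
\begin{equation}\label{agmon}
\int_{|y|=1}\Big(QAe(\tilde v):\overline{e(\tilde v)}+\kappa v\cdot\bar v\Big)=\gamma^2\int_{|y|=1}QA(y\odot v):(y\odot\bar v).
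\end{equation}
In particular, no exponent has real part $-k/2$.

In the variables $\log|y|$ and $y/|y|$, the operator $P_0$ is an elliptic system on a cylinder, invariant under translations. We quote the basic results for such systems from \cite{Kon}, \cite{LM}, and \cite[Chapter 5]{KMR1}. For $k=1$ they are statements about ordinary differential equations with constant coefficients.

\begin{lemma}\label{lem:kon}
Every vertical strip of finite width contains finitely many exponents. If no exponent has real part $s$, then $P_0:H^2_{s,0}\to L^2_{s,0}$ is an isomorphism. Let $s<\beta$ be two such numbers, and let $\cW(s,\beta)$ be the span of the solutions of \eqref{reduced} of the form $|y|^\lambda\sum_l(\log|y|)^l\phi_l(y/|y|)$, where $\lambda$ is an exponent with $s<\Re\lambda<\beta$. This space is finite dimensional. For $f\in L^2_{s,0}\cap L^2_{\beta,0}$, the solutions $v_s\in H^2_{s,0}$ and $v_\beta\in H^2_{\beta,0}$ of $P_0v=f$ satisfy
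\[
v_s=v_\beta+\Pi f,
\]
where $\Pi:L^2_{s,0}\cap L^2_{\beta,0}\to\cW(s,\beta)$ is a bounded linear map.
\end{lemma}

\begin{remark}\label{rem:kappa}
By \eqref{agmon}, $\alpha\to\infty$ as the least eigenvalue of $\kappa$ tends to infinity. For $\kappa=0$ constants are solutions, so $0$ is an exponent. Exponents are isolated eigenvalues of an analytic Fredholm family on the sphere, and such eigenvalues persist under small perturbations. Hence $\alpha<1$ for small $\kappa$.
\end{remark}

\begin{lemma}\label{lem:uniform}
Let $-k/2<s<\alpha$. There is a constant $C$ such that $\|v\|_{H^2_{s,\eps}}\le C\|P_\eps v\|_{L^2_{s,\eps}}$ for all $\eps\ge0$ and $v\in H^2_{s,\eps}$.
\end{lemma}

\begin{proof}
For $\eps=0$ this is Lemma \ref{lem:kon}. For $\eps>0$ we scale to $\eps=1$. On fields supported outside $B_R$, the operator $P_1-P_0$ has norm $O(R^{-2})$ from $H^2_{s,0}$ to $L^2_{s,0}$. Cutting off at a large radius $R$, and using Lemma \ref{lem:kon} and interior estimates, we get
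\[
\|v\|_{H^2_{s,1}}\le C\|P_1v\|_{L^2_{s,1}}+C\|v\|_{L^2(B_{4R})}.
\]
By Rellich's theorem it remains to prove that $P_1$ is injective.

Let $P_1v=0$, and let $\zeta$ be a smooth function that vanishes in $B_1$ and equals $1$ outside $B_2$. Then $P_0(\zeta v)\in L^2_{s',0}$ for all $s'\ge s-2$. No exponent has real part in $[-k/2,s]$, so Lemma \ref{lem:kon} gives $v\in H^2_{s',1}$ with $s'=\max\{s-2,-k/2\}$. After finitely many such steps, $v\in H^2_{-k/2,1}$. We may then integrate $P_1v\cdot v$ by parts, which gives $v=0$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Let $Q\ge0$ be a quadratic form on $\bR^d$, possibly zero. Let $p=c+Q\not\equiv0$ with $c\ge0$, and let $0<s<\alpha$. If
\[
-\dv(pAe(v))+\kappa v=0\quad\text{and}\quad|v|\le Cp^{s/2}\qquad\text{in }\{p>0\}\subset\bR^d,
\]
then $v=0$.
\end{lemma}

\begin{proof}
If $Q=0$, then $v$ is a bounded solution of a system with constant coefficients whose symbol is everywhere positive definite. The Fourier transform shows that $v=0$.

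Let $k\ge1$, and write points as $(y,\hat y)\in\bR^k\times\ker Q$. The function $\sqrt p$ is Lipschitz. Interior estimates on balls whose radius is a small multiple of $\sqrt p$ give $|\nabla^\ell v|\le C_\ell p^{(s-\ell)/2}$.

Suppose that $k<d$. We show that $v$ does not depend on $\hat y$. Mollify $v$ in $\hat y$, and let $w$ be a derivative of the result in $\hat y$ of a large order $\ell$. Then $w$ solves the same system, and $|w|\le C\min\{p^{s/2},p^{(s-\ell)/2}\}$. As in \eqref{cacc},
\[
\int\eta^2|w|^2\le C\int p|\nabla\eta|^2|w|^2\qquad\text{for }\eta\in C_c^\infty(\{p>0\}).
\]
Cutoffs in $y$ at $|y|\sim\delta$ (needed only if $c=0$) and at $|y|\sim1/\delta$ produce errors $O(\delta^{k+2s})$ and $O(\delta^{2\ell-2s-k})$. So we may take $\eta$ to be a cutoff in $\hat y$ alone. Let $S(R)=\int_{|\hat y|<R}|w|^2$, so that $S(R)\le CR^{d-k}$. Splitting the integral into the parts $p\le R$ and $p>R$, we get for $R\ge1$ and $\ell$ large
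\[
S(R)\le CR^{-2}\int_{|\hat y|<2R}p|w|^2\le CR^{-1}\big(S(2R)+1\big).
\]
Finitely many iterations give $S(R)\le C/R$, so $w=0$. Thus the mollified field is a polynomial in $\hat y$. It is bounded in $\hat y$, hence independent of $\hat y$, and the same follows for $v$.

We now regard $v$ as a field on $\bR^k$ and choose $s'\in(s,\alpha)$. If $c>0$, then $v\in H^2_{s',c}$, and Lemma \ref{lem:uniform} gives $v=0$. If $c=0$, take $\chi\in C_c^\infty(\bR^k)$ equal to $1$ near the origin. The fields $\chi v\in H^2_{0,0}$ and $(\chi-1)v\in H^2_{s',0}$ have the same image under $P_0$. They coincide by Lemma \ref{lem:kon}, so $v=0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

For $\eps>0$ the quantity
\[
M=\|u\|_{L^\infty(\Omega')}+\sup_{D_0\cap\Omega'}\big(\rho^{1-s}|\nabla u|+\rho^{2-s}|\nabla^2u|\big)
\]
is finite. We first bound the fields in the inclusions by $M$, and then prove that $M\le C\|\varphi\|$.

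\textbf{Step 1:} The inclusions.

The traction on $\partial D_i$ is at most $CM$. By \eqref{ADN} and Morrey's inequality, $\|u_i\|_{C^{1/2}}\le CM$.

Near a contact point, in a cylinder of fixed size, the matrix is $\{h_2<x_n<h_1\}$ with uniformly smooth $h_i$, and $\rho^2$ is comparable to $h=h_1-h_2$. Since $h\ge0$ and $\nabla^2h$ is bounded, Taylor's formula gives
\begin{equation}\label{glaeser}
|\nabla h|\le C\sqrt h
\end{equation}
in a smaller cylinder. Hence the normals on $\Gamma_1$ and $\Gamma_2$ over the same point $x'$ are opposite up to $O(\sqrt h)$, and
\[
\big|(\sigma_0N)|_{\Gamma_1}+(\sigma_0N)|_{\Gamma_2}\big|\le C\sup_{x_n}\big(\sqrt h\,|\nabla u_0|+h|\nabla^2u_0|\big)\le CMh^{s/2}.
\]
Define $\bar u(x')=(K_1+K_2)^{-1}(K_1u_1|_{\Gamma_1}+K_2u_2|_{\Gamma_2})$. The oscillation of $u_0$ on a vertical section is at most $CMh^{(1+s)/2}$. The interface conditions therefore yield
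\begin{equation}\label{ubar}
|u_0(x)-\bar u(x')|\le CMh(x')^{s/2}.
\end{equation}

We claim that the traces of $u_0$ are bounded by $CM$ in $C^{s/2}$. By \eqref{glaeser}, $\sqrt h$ is Lipschitz. If $|x'-y'|\le c\sqrt{h(x')}$ with $c$ small, the gradient bound shows that the values at $x'$ and $y'$ differ by at most $CM|x'-y'|^s$. Otherwise $h(x')+h(y')\le C|x'-y'|^2$, and we use \eqref{ubar} and the $C^{1/2}$ bound for $\bar u$. Away from the contact set the claim is clear. Now \eqref{ADN} gives
\begin{equation}\label{C1}
\|u_i\|_{C^{1,s/2}(D_i)}\le CM .
\end{equation}

\textbf{Step 2:} Choice of a blow-up point.

Suppose that the bound $M\le C\|\varphi\|$ fails. Then there is a sequence $\eps\to0$, and there are solutions with $M=1$ and $\|\varphi\|\to0$. We pass to subsequences freely. By \eqref{energy} and \eqref{C1}, $\|u_i\|_{C^1(D_i)}\to0$. By local regularity, $u_0$ and its derivatives tend to zero uniformly on $\{\rho\ge\delta\}\cap\Omega'$ for each $\delta>0$. With \eqref{ubar}, this gives $\|u\|_{L^\infty(\Omega')}\to0$. So there are points $x^\eps\in D_0$ with $\rho(x^\eps)\to0$ and
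\begin{equation}\label{point}
\big(\rho^{1-s}|\nabla u|+\rho^{2-s}|\nabla^2u|\big)(x^\eps)\ge\tfrac12 .
\end{equation}
They converge to a contact point $z$, say of $D_1^0$ and $D_2^0$.

Move the origin to the point of $\partial D_2$ closest to $x^\eps$, and let $e_n$ be the outer normal of $D_2$ there. Then $x^\eps$ lies over $x'=0$, and $h_2(0)=0$, $\nabla h_2(0)=0$. We may assume that the coordinate frames converge. Put $r=\sqrt{h(0)}$, which is comparable to $\rho(x^\eps)$. By \eqref{glaeser} and Taylor's formula,
\[
r^{-2}h(ry)\to p(y)\quad\text{in }C^\infty_{\rm loc}(\bR^d).
\]
Here $p\ge0$ is a polynomial of degree at most two, $p(0)=1$, and the quadratic part of $p$ is the form $Q$ at $z$. Since $p\ge0$, it is a translate of $c+Q$ for some $c\ge0$.

\textbf{Step 3:} The limit.

Let $\bar K_i$ and $a_i$ be the values of $K_i$ and $u_i$ at the point of $\Gamma_i$ over $x'=0$, and let $a_0=\bar u(0)$. This triple is balanced, and $|a|\to0$. By \eqref{ubar} and the $C^1$ convergence of $u_i$,
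\begin{equation}\label{growth}
|u_0(x)-a_0|\le Ch(x')^{s/2}+o(1)|x'|,\qquad|u_i(x)-a_i|\le o(1)(|x|+r^2).
\end{equation}
If $p(y_0)>0$, then $\cC_{\delta r}(ry_0)$ is a cell for some fixed $\delta>0$, with constants independent of $\eps$. On it $\Theta\le Cr^s$, by \eqref{growth} and because $s\le1$.

Let $v=u_0|_{\Gamma_2}-a_0$. By \eqref{red1}, the fields $r^{-s}v(ry)$ converge in $C^2_{\rm loc}(\{p>0\})$ to a field $V$. By \eqref{growth}, $|V|\le Cp^{s/2}$. The right-hand side of \eqref{red2} is $o(r)+O(r^{1+s})=o(r^s)$. Therefore
\[
-\dv(pAe(V'))+\kappa V'=0,\qquad(\bar KV)_n=0\qquad\text{in }\{p>0\},
\]
where $A$, $\kappa$, and $\bar K$ are those of the point $z$. Since $s<\alpha(z)$, Lemma \ref{lem:liouville} gives $V'=0$, and then $V=0$.

Take $y_0=0$. As $u_0-a_0-v=O(r^{1+s})$, we now have $\Theta=o(r^s)$ on this cell. By \eqref{red1}, $r|\nabla u(x^\eps)|+r^2|\nabla^2u(x^\eps)|=o(r^s)$, contrary to \eqref{point}. Hence $M\le C\|\varphi\|$ for small $\eps$. Together with \eqref{C1}, this proves the theorem.\qed

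\section{Optimality}\label{sec:opt}

In this section we assume (T) and $\alpha<1$, so $k=d$. Fix numbers
\[
\max\{\alpha-1,-d/2\}<s<s_1<\alpha<\beta<\min\{s+1,1\},\qquad s\ne0,\quad\beta\ne0,
\]
such that no exponent has real part in $(\alpha,\beta]$. Let $\cW$ be the space of real fields in $\cW(s,\beta)$. All exponents that occur in $\cW$ have real part $\alpha$. Cells are standard cells, $\bar K_i=K_i^0(0)$, and $\cC_R=\cC_R(0)$.

We allow $\eps\ge0$, and smooth horizontal loads $f$ on $\Gamma_2$ that vanish near $x'=0$. In weak form, $u\in\cH$ is a solution with load $f$ in $\cC_R$ if $I(u,V)=\int_{\Gamma_2}f\cdot V_0$ for all $V\in\cH_0$ supported in $\cC_R$. Put
\[
\|f\|_*=\sum_{\ell\le\ell_0}\sup\rho_\eps^{\ell-s_1}|\nabla^\ell f| .
\]
Since $s_1>-d/2$, this norm controls the $L^2$ norm on bounded sets.

\begin{proposition}\label{prop:iter}
For each small $R>0$ there are a constant $C$ and a cutoff $\chi\in C_c^\infty(B_R)$, equal to $1$ near $0\in\bR^d$, such that the following holds for all small $\eps\ge0$. Let $u\in\cH$ be a solution with load $f$ in $\cC_R$, with $\|u\|_{L^2(\cC_R)}+\|f\|_*\le1$. If $\beta<0$, let $a=0$. If $\beta>0$, then the $u_i$ are uniformly H\"older continuous near the origin, and we let $a$ be the balanced triple with $a_i=u_i|_{\Gamma_i}(0)$. Set
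\[
v=u_0|_{\Gamma_2}-a_0,\qquad F=P_\eps(\chi v')-\chi f .
\]
Then
\[
|a|+\|\chi v'\|_{H^2_{s,\eps}}+\|F\|_{L^2_{\beta,\eps}}+\|\chi(\bar Kv)_n\|_{L^2_{\beta,\eps}}\le C .
\]
On every cell centered in $\operatorname{supp}\chi$, we have $\Theta\le Cr^s$ and $\av{u_i-a_i}\le Cr^\beta$.
\end{proposition}

\begin{proof}
We improve a bound $\Theta\le Cr^\gamma$ in finitely many steps, shrinking the neighborhood of the origin each time. With a negative $\gamma$ we use the triple $a=0$. With a positive $\gamma$ we use the triple of point values described in the statement.

Test the equation with $\eta^2u$, where $\eta\in C_c^\infty(\cC_R)$ equals $1$ in $\cC_{R/2}$. By \eqref{cacc} and Lemma \ref{lem:energy}, $I(\eta u,\eta u)\le C$. So in $\cC_{R/2}$ the traces of $u$, the strain $e(u_0)$, and the gradients $\nabla u_i$ are bounded in $L^2$. Lemma \ref{lem:thin} gives $\av{u_0}\le Cr^{-d/2}$. Integration in $x_n$ gives the same bound for $\av{u_i}$. Thus we can start with $\gamma=-d/2$.

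Suppose that $\Theta\le Cr^\gamma$ and $|a|\le C$ for some nonzero $\gamma\in[-d/2,s]$. Let
\[
\gamma<\gamma'<\theta<\min\{\gamma+1,1\},
\]
where $\gamma'$ and $\theta$ are nonzero and have the same sign. By \eqref{red1}, the traction on $\Gamma_i$ is at most $C|x'|^{\min\{\gamma,0\}}$. The local version of \eqref{ADN} then bounds $u_i$ in $W^{1,p}$ whenever $2<p<\infty$ and $1-n/p<\min\{\gamma+1,1\}$. Choose such a $p\ne n$ with $1-n/p\ge\theta$. If $p<n$, we use the Sobolev and trace embeddings together with H\"older's inequality. If $p>n$, we use Morrey's inequality. In both cases, with the triple that belongs to $\gamma'$, we obtain $|a|\le C$ and
\begin{equation}\label{incl}
\av{u_i-a_i}+\Big(r^{-d}\int_{\Gamma_i\cap\cC_{2r}(x_0')}|u_i-a_i|^2\Big)^{1/2}\le Cr^\theta .
\end{equation}
The triple changes only if $\gamma<0<\gamma'$. In that case the bound $\Theta\le Cr^\gamma$ survives, because the new triple is bounded.

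We have $h=\eps+Q+O(|x'|^3)$ and $\nabla h=\nabla Q+O(|x'|^2)$. Replacing $h$ by $\eps+Q$ in \eqref{red2} therefore costs only $Cr\Theta$. So $P_\eps v'-f$ and $(\bar Kv)_n$ have root mean square at most $Cr^\theta$ over the base of each cell. The commutator $[P_\eps,\chi]v'$ is bounded and supported away from the origin. Summing over dyadic shells, we get
\begin{equation}\label{Fbound}
\|F\|_{L^2_{\gamma',\eps}}+\|\chi(\bar Kv)_n\|_{L^2_{\gamma',\eps}}\le C .
\end{equation}

Let $\gamma''=\min\{\gamma',s\}$. Then $P_\eps(\chi v')$ is bounded in $L^2_{\gamma'',\eps}$. We check that $\chi v'\in H^2_{\gamma'',\eps}$. This is clear for $\eps>0$. For $\eps=0$, \eqref{red1} gives $\chi v'\in H^2_{\gamma-\delta,0}$ for every $\delta>0$. If $\delta$ is small, no exponent has real part in $[\gamma-\delta,\gamma'']$, and Lemma \ref{lem:kon} applies. Lemma \ref{lem:uniform} now yields
\begin{equation}\label{vbound}
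\|\chi v'\|_{H^2_{\gamma'',\eps}}\le C .
\end{equation}
By \eqref{red1}, $|u_0-a_0-v|\le Cr^{\gamma+1}$. If $\gamma'\le s$, it follows from \eqref{incl}--\eqref{vbound} that $\Theta\le Cr^{\gamma'}$ near the origin.

In finitely many steps we reach $\gamma=s$. One more step, with $\gamma'=\beta$, gives the assertions through \eqref{incl}--\eqref{vbound}.
\end{proof}

Let $\eps=0$. By the proposition and Lemma \ref{lem:kon},
\begin{equation}\label{defw}
\chi v'-w(u)\in H^2_{\beta,0},\qquad\text{where }w(u):=\Pi(\chi f+F)\in\cW .
\end{equation}
No nonzero element of $\cW$ belongs to $L^2_{\beta,0}$ near the origin. Hence $w(u)$ does not depend on $R$ or $\chi$. It is linear in $u$. If there is no load in $\cC_R$, then
\begin{equation}\label{wbound}
|w(u)|\le C_R\|u\|_{L^2(\cC_R)} .
\end{equation}
We show next that every leading term is produced by some boundary data.

\begin{lemma}\label{lem:onto}
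For $\eps=0$, let $u^\varphi$ be the solution of \eqref{main}. The bounded linear map $\varphi\mapsto w(u^\varphi)$ is onto $\cW$.
\end{lemma}

\begin{proof}
For a load $f$ with small support, let $u_f\in\cH_0$ solve $I(u_f,V)=\int_{\Gamma_2}f\cdot V_0$ for all $V\in\cH_0$. By Lemma \ref{lem:energy}, $\|u_f\|_{L^2}\le C\|f\|_*$. Given $w\in\cW$, let $\chi_\delta=\chi(\cdot/\delta)$ and take $f=P_0(\chi_\delta w)$. This load is supported where $|x'|$ is comparable to $\delta$, and
\[
\|f\|_*\le C\delta^{\alpha-s_1}|\log\delta|^m\to0\quad\text{as }\delta\to0 .
\]
The solutions of $P_0V=f$ in $H^2_{s,0}$ and in $H^2_{\beta,0}$ are $\chi_\delta w$ and $(\chi_\delta-1)w$. Hence $\Pi f=w$. By \eqref{defw} and Proposition \ref{prop:iter}, $|w(u_f)-w|=|\Pi F|\le C\|f\|_*\to0$. The fields $w(u_f)$ therefore form a dense subspace of $\cW$, which must be all of $\cW$.

Let $\omega$ be a linear functional on $\cW$ that vanishes on every $w(u^\varphi)$. It suffices to prove that $\omega(w(u_f))=0$ for each $f$. Choose $R$ so small that $f=0$ for $|x'|<2R$. By \eqref{wbound} and the Hahn--Banach theorem, there is $\psi\in L^2(\cC_R)$ such that $\omega(w(u))=\int\psi\cdot u$ for every $u\in\cH$ that is a solution without load in $\cC_R$. Let $\Psi\in\cH_0$ solve $I(\Psi,V)=\int\psi\cdot V$ for all $V\in\cH_0$.

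For smooth $\varphi$, take a smooth extension $\tilde\varphi$ supported near $\partial\Omega$. Then
\[
0=\int\psi\cdot(u^\varphi-\tilde\varphi)=I(\Psi,u^\varphi-\tilde\varphi)=-I(\Psi,\tilde\varphi)=-\int_{\partial\Omega}\sigma_0(\Psi)N\cdot\varphi .
\]
So $\Psi_0$ has zero Cauchy data on $\partial\Omega$. Its extension by zero solves an elliptic system with constant coefficients, and is analytic. The set $D_0\setminus\overline{\cC_R}$ is connected. Indeed, $D_0$ is connected, and each component of $D_0\cap\overline{\cC_R}$ is attached to the rest along a connected lateral boundary. Thus $\Psi_0=0$ on this set, and
\[
\omega(w(u_f))=\int\psi\cdot u_f=I(\Psi,u_f)=\int_{\Gamma_2}f\cdot\Psi_0=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\eps>0$ be small and $\|\varphi\|\le1$. Apply Proposition \ref{prop:iter} with $f=0$ and a fixed $R$, and write $F^\eps=P_\eps(\chi v')$.

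\textbf{Step 1:} An expansion.

Let $V\in H^2_{s,0}$ solve $P_0V=\mathbf 1_{\{|x'|>\sqrt\eps\}}F^\eps$. By Lemma \ref{lem:kon},
\[
V=w^\eps+V_1,\qquad w^\eps=\Pi\big(\mathbf 1_{\{|x'|>\sqrt\eps\}}F^\eps\big)\in\cW,\qquad|w^\eps|+\|V_1\|_{H^2_{\beta,0}}\le C .
\]
Let $\zeta$ be a fixed smooth function of $x'/\sqrt\eps$ that vanishes for $|x'|<\sqrt\eps$ and equals $1$ for $|x'|>2\sqrt\eps$. Put $V_2=\chi v'-\zeta V\in H^2_{s,\eps}$. Then
\[
P_\eps V_2=(1-\zeta)F^\eps-[P_0,\zeta]V+\eps\dv\big(Ae(\zeta V)\big).
\]
The first term has norm at most $C\eps^{(\beta-s)/2}$ in $L^2_{s,\eps}$. The other two are supported in $\{|x'|\ge\sqrt\eps\}$ and bounded by $C\eps\sum_{\ell\le2}|x'|^{\ell-2}|\nabla^\ell V|$. Since $\beta-s<2$, the part $V_1$ contributes at most $C\eps^{(\beta-s)/2}$ to their norm, and $w^\eps$ contributes at most $C\eps^{(\alpha-s)/2}|\log\eps|^m$. By Lemma \ref{lem:uniform},
\begin{equation}\label{expansion}
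\chi v'=\zeta w^\eps+\zeta V_1+V_2,\qquad\|V_2\|_{H^2_{s,\eps}}\le C\eps^{(\alpha-s)/2}|\log\eps|^m .
\end{equation}

\textbf{Step 2:} The upper bound.

Every standard cell has $r\ge\sqrt\eps/8$. By \eqref{expansion}, the root mean square of $v'$ over $B_{2r}(x_0')$, for $x_0'$ near the origin, is at most
\[
C\big(r^\alpha|\log r|^m+r^\beta+r^s\eps^{(\alpha-s)/2}|\log\eps|^m\big)\le Cr^\alpha|\log r|^m .
\]
By Proposition \ref{prop:iter} and \eqref{red1}, the quantities $(\bar Kv)_n$, $u_i-a_i$, and $u_0-a_0-v$ are $O(r^\beta)$ in root mean square. Thus $\Theta\le Cr^\alpha|\log r|^m$, and \eqref{red1} proves (i) near the origin. Elsewhere (i) follows from local regularity.

\textbf{Step 3:} The lower bound.

Fix $\varphi$. By Lemma \ref{lem:conv}, and the uniform H\"older bound when $\beta>0$, the triples $a$ converge as $\eps\to0$. Hence $F^\eps\to F^0$ locally uniformly away from $0$. The functions $\mathbf 1_{\{|x'|>\sqrt\eps\}}F^\eps$ are bounded in $L^2_{s,0}\cap L^2_{\beta,0}$, so they converge weakly there. As $\Pi$ has finite rank,
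\[
w^\eps\to w(u^\varphi).
\]

The operator $y\cdot\nabla$ acts on $\cW$ and generates the dilations. It can be written as $\alpha+\mathcal S+\cN$, where $\mathcal S$ is semisimple with imaginary eigenvalues, $\cN$ commutes with $\mathcal S$, and $\cN^m\ne0=\cN^{m+1}$. Define
\[
X=\{\varphi:\ \cN^mw(u^\varphi)=0\}.
\]
By Lemma \ref{lem:onto}, this is a proper closed subspace.

Let $\varphi\notin X$. The norm of $w^\eps(\tau\,\cdot)$ in $\cW$ is comparable to $\tau^\alpha|\exp(\cN\log\tau)w^\eps|$. For small $\eps$ and $\tau$, this is at least $c\tau^\alpha|\log\tau|^m$. Let $\mathcal A=\{1<|y|<2\}$. If $w\in\cW$ and $e(w)=0$ on $\mathcal A$, then $\kappa w=0$ on $\mathcal A$ by \eqref{reduced}, and so $w=0$. Hence $\|e(w)\|_{L^2(\mathcal A)}$, like $\|w\|_{L^2(\mathcal A)}$, is a norm on $\cW$.

Take $\tau=L_0\sqrt\eps$ with $L_0\ge2$. By \eqref{expansion},
\[
\|v'(\tau\,\cdot)-w^\eps(\tau\,\cdot)\|_{H^2(\mathcal A)}\le C\tau^\beta+CL_0^{s-\alpha}\tau^\alpha|\log\eps|^m .
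\]
Choosing first $L_0$ large and then $\eps$ small, we obtain
\[
\sup_{\tau\mathcal A}|e(v')|\ge c\tau^{\alpha-1}|\log\eps|^m,\qquad\sup_{\tau\mathcal A}|v'|\ge c\tau^\alpha|\log\eps|^m .
\]
On $\tau\mathcal A$, the strain $e(v')$ differs from $e(u_0)'|_{\Gamma_2}$ by at most $C\tau|\nabla u_0|$, which is of lower order by (i). Since $\sC_0$ is invertible and $a_0$ is bounded, (ii) follows with $L=3L_0$.
\end{proof}

\section{Isotropic case}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm3}]
Here $A\xi=E_*\big((1-\nu)\xi+\nu(\operatorname{tr}\xi)\mathrm{Id}\big)$. Put $g=(1-\nu)/2\in(1/4,1)$.

(a) If $Q=\mu y_1^2$, the system decouples. The first component gives $\lambda(\lambda+1)=t$. For $n=3$ the second gives $\lambda(\lambda+1)=t/g>t$. The roots are simple, and (a) follows. This also proves (c) and (d) when $Q$ has rank one.

From now on $n=3$ and $Q$ is positive definite. Let $q(\theta)=Q(\cos\theta,\sin\theta)/\mu\in(0,1]$, and write
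\[
v=|y|^\lambda\big(a(\theta)e_r+b(\theta)e_\theta\big),\qquad\omega=\lambda+1 .
\]
On the unit circle, $e_{rr}=\lambda a$, $e_{\theta\theta}=a+b'$, and $2e_{r\theta}=a'+(\lambda-1)b$. Test \eqref{reduced} on an annulus with fields of degree $-2-\lambda$. The boundary terms cancel, so \eqref{reduced} is equivalent to the following identities for all periodic $\tilde a$ and $\tilde b$:
\begin{align}
\int q\big[ga'\tilde a'+(4g-\omega^2)a\tilde a+(2g-\nu\omega)b'\tilde a-g(2-\omega)b\tilde a'\big]+t\int a\tilde a&=0,\label{eqa}\\
\int q\big[b'\tilde b'+g(4-\omega^2)b\tilde b+(2g+\nu\omega)a\tilde b'-g(2+\omega)a'\tilde b\big]+t\int b\tilde b&=0.\label{eqb}
\end{align}

(b) Now $q=1$ and $T=t+4g$. For the Fourier mode $e^{il\theta}$, the determinant of the system is
\[
(T+gl^2-\omega^2)(T+l^2-g\omega^2)-l^2\big(16g^2-(1-g)^2\omega^2\big).
\]
With $Y=\omega^2-l^2$, it equals $(Y-T)(gY-T)-16g^2l^2$. It vanishes at two distinct real values of $\omega^2$. The smaller one is
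\[
z_l=l^2+\frac{(1+g)T-\sqrt{(1-g)^2T^2+64g^3l^2}}{2g}.
\]
We have $z_l>0$, since $\Re\omega=0$ is excluded by \eqref{agmon}. So all zeros in $\omega$ are simple, and $m=0$. For $l\ge2$, the derivative of $z_l$ with respect to $l^2$ is at least $1-2\sqrt g/l>0$. Hence $(\alpha+1)^2=\min\{z_0,z_1,z_2\}$, which is the stated formula.

Each $z_l$ is strictly increasing in $t$. The equations $z_0=4$ and $z_2=4$ mean $T=4$ and $T=8g$, that is, $t=2+2\nu$ and $t=2-2\nu$. The equation $z_1=4$ means that $T>3$ and $(T-3)(T-3g)=16g^2$. This gives the remaining term in $t_{\rm ball}$.

(c) Suppose that there is an exponent with $0<\Re\omega\le2$. In \eqref{agmon} we have
\begin{gather*}
Ae(\tilde v):\overline{e(\tilde v)}\ge E_*(1-\nu^2)|e_{rr}(\tilde v)|^2\ge E_*(1-\nu^2)|a|^2,\\
A(y\odot v):(y\odot\bar v)=E_*(|a|^2+g|b|^2).
\end{gather*}
Therefore $t\int(|a|^2+|b|^2)\le\int q\big((3+\nu^2)|a|^2+4g|b|^2\big)$. Since $q\le1$ and $4g\le3+\nu^2$, we get $t\le3+\nu^2$.

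(d) Now $\nu=g=1/3$. Let $\|\cdot\|$ be the norm of $L^2(q\,d\theta)$, and set $W=4-\omega^2$,
\begin{gather*}
H_1(a)=\tfrac13\|a'\|^2-\tfrac83\|a\|^2+t\int|a|^2,\qquad H_2(b)=\|b'\|^2+t\int|b|^2,\\
G=\int q(b'\bar a-b\bar a').
\end{gather*}
The number $t_*$ in the statement is the largest eigenvalue of $2\left(\begin{smallmatrix}1&1/3\\\eta/3&\eta\end{smallmatrix}\right)$, and $2\le t_*\le8/3$. Let $(B_1,B_2)$ be a corresponding positive eigenvector. In the principal axes of $Q$, the field $(B_1y_1,B_2y_2)$ solves \eqref{reduced} for $t=t_*$. Its radial part $a_*=B_1\cos^2\theta+B_2\sin^2\theta$ is positive. At $\omega=2$, equation \eqref{eqa} does not contain $b$, so $a_*$ is the ground state of a scalar Sturm--Liouville problem. Thus, for every $t$,
\begin{equation}\label{ground}
H_1(a)\ge(t-t_*)\int|a|^2,\quad\text{with equality for }a=a_* .
\end{equation}

Let $t<t_*$. For real $\omega\in[0,2)$, substitute $\sqrt{(2+\omega)/(2-\omega)}\,b$ for $b$. Then \eqref{eqa} and \eqref{eqb} become the Euler--Lagrange equations of the real quadratic form
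\[
H_1(a)+H_2(b)+W\big(\|a\|^2+\tfrac13\|b\|^2\big)+\tfrac23\sqrt W\,G .
\]
At $\omega=0$ this is the left-hand side of \eqref{agmon} divided by $\mu E_*$, so its least eigenvalue is positive. At $\omega=2$ the least eigenvalue is negative, by \eqref{ground}. It vanishes at some $\omega\in(0,2)$, and hence $\alpha<1$.

Let $t>t_*$, and suppose that there is an exponent with $0<\Re\omega\le2$. Then $\Re W\ge(\operatorname{Im}\omega)^2$, so
\begin{equation}\label{Wregion}
\Re W\ge0,\qquad|W|^2\le(\Re W)^2+16\Re W .
\end{equation}
Testing with $\bar a$ and $\bar b$ gives
\[
H_1(a)+W\|a\|^2=-\tfrac13(2-\omega)G,\qquad3H_2(b)+W\|b\|^2=-(2+\omega)\overline G .
\]
If $G=0$, taking real parts gives $a=b=0$. So $a\ne0$ and $b\ne0$. Let $c_1=H_1(a)/\|a\|^2>0$, $c_2=H_2(b)/\|b\|^2$, and $\Lambda=\sqrt{3c_1c_2}$. Multiplying the two identities, we find that $W\ne0$ and
\[
W+\frac{\Lambda^2}W=\frac{|G|^2}{3\|a\|^2\|b\|^2}-c_1-3c_2 .
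\]
Put $p_1=\|a'\|/\|a\|$ and $p_2=\|b'\|/\|b\|$. As $t\ge2$ and $q\le1$, we have $p_1^2\le3c_1+2$ and $p_2^2+2\le c_2$. Consequently
\[
\frac{|G|^2}{\|a\|^2\|b\|^2}\le(p_1+p_2)^2\le3c_1+c_2+2p_2\big(\sqrt{3c_1}+\sqrt2\big)\le3c_1+2c_2+2\Lambda .
\]
Thus $W+\Lambda^2/W$ is real and at most $(2\Lambda-14)/3$. This is impossible for $W>0$. If $W$ is not real, it forces $|W|=\Lambda$, and then $|W|\ge7+3\Re W$, contrary to \eqref{Wregion}. Hence $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the estimate fails along a sequence of placements. A subsequence of the rigid motions converges, and we obtain a family as in Section \ref{sec:setup}. At each of its contact points, $0\le Q(y)\le|y|^2/R$. So either $Q=0$ or $t>2c_*$. Theorem \ref{thm3} gives $\alpha>1$ in each of the cases listed. This contradicts Theorem \ref{thm1} with $s=1$.
\end{proof}

\begin{thebibliography}{99}

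\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. II}, Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{BASL} I. Babu\v ska, B. Andersson, P. J. Smith, and K. Levin, \emph{Damage analysis of fiber composites. I. Statistical analysis on fiber scale}, Comput. Methods Appl. Mech. Engrg. \textbf{172} (1999), 27--77.

\bibitem{BLL1} J. Bao, H. Li, and Y. Y. Li, \emph{Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients}, Arch. Ration. Mech. Anal. \textbf{215} (2015), 307--351.

\bibitem{BLL2} J. Bao, H. Li, and Y. Y. Li, \emph{Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients in dimensions greater than two}, Adv. Math. \textbf{305} (2017), 298--338.

\bibitem{DLZ} H. Dong, H. Li, and Y. Zhao, \emph{Optimal gradient estimates for conductivity problems with imperfect low-conductivity interfaces}, arXiv:2510.10615.

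\bibitem{DLY} H. Dong, Y. Y. Li, and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem{DY} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{DYZ1} H. Dong, Z. Yang, and H. Zhu, \emph{Gradient estimates for the conductivity problem with imperfect bonding interfaces}, arXiv:2409.05652.

\bibitem{DYZ2} H. Dong, Z. Yang, and H. Zhu, \emph{The conductivity problem with imperfect bonding interfaces and finite internal conductivities}, arXiv:2610.05708.

\bibitem{FJKL} S. Fukushima, Y.-G. Ji, H. Kang, and X. Li, \emph{Finiteness of the stress in presence of closely located inclusions with imperfect bonding}, arXiv:2404.03258.

\bibitem{Gey} G. Geymonat, \emph{Sui problemi ai limiti per i sistemi lineari ellittici}, Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 207--284.

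\bibitem{Hashin} Z. Hashin, \emph{Thermoelastic properties of fiber composites with imperfect interface}, Mech. Mater. \textbf{8} (1990), 333--348.

\bibitem{Kon} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{KMR1} V. A. Kozlov, V. G. Maz'ya, and J. Rossmann, \emph{Elliptic boundary value problems in domains with point singularities}, Math. Surveys Monogr. 52, Amer. Math. Soc., 1997.

\bibitem{KMR2} V. A. Kozlov, V. G. Maz'ya, and J. Rossmann, \emph{Spectral problems associated with corner singularities of solutions to elliptic equations}, Math. Surveys Monogr. 85, Amer. Math. Soc., 2001.

\bibitem{Lax} P. D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

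\bibitem{LZ} H. Li and J. Zhang, \emph{Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness}, arXiv:2611.38661.

\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. \textbf{56} (2003), 892--925.

\bibitem{LV} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. \textbf{153} (2000), 91--151.

\bibitem{LM} R. B. Lockhart and R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--403.

\end{thebibliography}

\end{document}
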